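\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ra}{\mathbb R}
\newcommand{\Ta}{\mathbb T}
\newcommand{\Sa}{\mathbb S}
\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\finpreuve}{\hfill $\Box$}

\begin{document}

\title{{\bf \sc Non trapping metrics which trap waves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider smooth metrics on $\Ra^d$, $d\geq3$, Euclidean outside the unit ball and bounded in $C^2$, whose rays escape in time $T$. We prove that the worst constant in the global Strichartz estimates for such metrics is doubly exponential in $T$. The lower bound comes from metrics in which every ray escapes in time $O(\log\lambda)$ while a wave of frequency $\lambda$ stays for a time $e^{c\lambda}$.
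\end{abstract}

\section{Introduction}

Let $G$ be a smooth Riemannian metric on $\Ra^d$, $d\geq3$, with $G={\rm Id}$ for $|x|\geq1$, and let $P=-\Delta_G$. We write $B_r$ for the ball of radius $r$ centered at $0$. The {\it escape time} $T(G)$ is the supremum of the lengths of the geodesic segments contained in $\overline{B}_1$. It is finite exactly when $G$ is non trapping. Fix an admissible pair
$$
\frac2p+\frac dq=\frac d2,\qquad 2\leq p<\infty,
$$
and let $S(G)$ be the best constant in the global Strichartz estimate
\begin{equation}\label{strichartz}
\|e^{-itP}u_0\|_{L^p(\Ra;L^q(\Ra^d))}\leq S(G)\|u_0\|_{L^2(\Ra^d)} .
\end{equation}
The stationary counterpart of $S(G)$ is the norm of the truncated resolvent,
$$
N_G(\lambda)=\|{\bf 1}_{B_2}(P-\lambda^2-i0)^{-1}{\bf 1}_{B_2}\|_{L^2\rightarrow L^2},\qquad \lambda>0 .
$$

If $G$ is non trapping, then $N_G(\lambda)=O(\lambda^{-1})$ and $S(G)$ is finite, by the arguments of \cite{StTa,Burq}. Bouclet and Tzvetkov \cite{BoTz} extended (\ref{strichartz}) to long range metrics with a low frequency cutoff. Marzuola, Metcalfe and Tataru \cite{MMT}, following \cite{Tata}, removed the cutoff and needed only $C^2$ coefficients. For a general metric one only has Burq's bound $N_G(\lambda)\leq e^{C\scal{\lambda}}$ \cite{Burq}, which is attained in the presence of stable closed geodesics (see e.g. \cite{RoTa}).

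Behind the non trapping results is the principle that waves leave because rays do. One would therefore expect the constants to be governed by $T(G)$. In the limit $\lambda\rightarrow\infty$ this is so: Galkowski, Spence and Wunsch \cite{GSW} proved that the best constant in the resolvent estimate is proportional to the length of the longest ray, for $\lambda$ above a threshold which depends on the metric. But (\ref{strichartz}) involves all frequencies at once. The intermediate ones are treated by compactness in \cite{MMT}, and the effective estimates of Rodnianski and Tao \cite{RoTa} allow the constants to depend on the manifold. To our knowledge, what the escape time implies about waves of a given frequency has not been determined.

We answer this question in the regularity class of \cite{StTa,Tata,MMT}. Let $\mathcal G_A$ be the set of smooth metrics as above with $\|G\|_{C^2}+\|G^{-1}\|_{C^2}\leq A$.

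\begin{theo}\label{main}
Let $d\geq3$ and let $A$ be large enough. There exist $c,C>0$ such that, for all large $T$,
$$
\exp(e^{cT})\ \leq\ \sup\{S(G)\ ;\ G\in\mathcal G_A,\ T(G)\leq T\}\ \leq\ \exp(e^{CT}) .
$$
\end{theo}

This reflects an abrupt transition when the escape time reaches the order of the Ehrenfest time $\log\lambda$. Below that order, the non trapping estimates hold with the expected constants.

\begin{theo}\label{haute}
Let $d\geq3$ and $A>0$. There exists $C$ such that, if $G\in\mathcal G_A$, $T\geq1$ and $T(G)\leq T$, then
\begin{gather}
N_G(\lambda)\leq CT\lambda^{-1}\qquad\mbox{for all }\lambda\geq e^{CT},\label{reshaute}\\
\big\|e^{-itP}{\bf 1}_{[e^{CT},\infty)}(\sqrt P)u_0\big\|_{L^p(\Ra;L^q(\Ra^d))}\leq CT^{1/p}\|u_0\|_{L^2(\Ra^d)} .\label{strhaute}
\end{gather}
\end{theo}

Above it, a non trapping metric can behave as badly as the worst trapping ones. This is the main point of the paper. Set
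$$
\tau_2(k)=\log k,\qquad \tau_m(k)=k^{(m-2)/2}\quad\mbox{for }m\geq3 .
$$

\begin{theo}\label{exemple}
Let $d\geq3$ and $m\in\{2,\ldots,7\}$. There is a sequence of smooth metrics $(G_k)_{k\geq k_0}$, Euclidean outside $B_1$, with $G_k$ and $G_k^{-1}$ bounded in $C^m$, such that
\begin{equation}\label{fuite}
T(G_k)\leq C\tau_m(k),
\end{equation}
and there are $\lambda_k\asymp k$ and nonzero $u_k\in C_0^\infty(B_1)$ such that
\begin{equation}\label{quasimode}
\|(\Delta_{G_k}+\lambda_k^2)u_k\|_{L^2}\leq e^{-ck}\|u_k\|_{L^2} .
\end{equation}
If $m=7$, the sequence $G_k$ converges in $C^\infty$.
\end{theo}

Let us deduce the lower bound in Theorem \ref{main}. Normalize $u_k$ in $L^2$. By (\ref{quasimode}) and the Duhamel formula,
$$
\|e^{-itP}u_k-e^{-it\lambda_k^2}u_k\|_{L^2}\leq|t|e^{-ck} .
$$
Hence $\|e^{-itP}u_k\|_{L^2(B_1)}\geq1/2$ for $|t|\leq e^{ck}/2$, and $S(G_k)\gtrsim e^{ck/p}$. It remains to take $m=2$ and $k=\lfloor e^{T/C}\rfloor$. Replacing $u_k$ by its spectral projection on $[\lambda_k^2-1,\lambda_k^2+1]$ changes it by $O(e^{-ck})$. Thus the lower bound persists with the cutoff of \cite{BoTz} and with any loss of derivatives. Since $u_k$ is compactly supported, we also have $N_{G_k}(\lambda_k)\geq e^{ck}$.

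Bounds on more derivatives of the metric do not restore a polynomial dependence on $T$. The case $m=3$ gives constants of size $\exp(cT^2)$ in a family bounded in $C^3$, and $m=7$ gives $\exp(cT^{2/5})$ in a family bounded in $C^\infty$. We do not know the optimal growth in these smaller classes, and our construction does not cover $d=2$.

A single trapped ray is known to be fairly harmless when it is hyperbolic \cite{BGH}, and unstable trapping on the warped products studied in \cite{ChWu,Chri} also gives polynomial resolvent bounds. By superposing the above examples, we obtain the opposite behavior in dimension three.

\begin{theo}\label{unrayon}
Let $\varepsilon(\lambda)>0$ tend to $0$ as $\lambda\rightarrow\infty$. There is a smooth metric on $\Ra^3$, Euclidean outside $B_1$, with exactly one bounded geodesic (up to parametrization), and there are $\lambda_j\rightarrow\infty$ and nonzero $u_j\in C_0^\infty(B_1)$ such that
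$$
\|(P-\lambda_j^2)u_j\|_{L^2}\leq e^{-\varepsilon(\lambda_j)\lambda_j}\|u_j\|_{L^2} .
$$
\end{theo}

For $\varepsilon(\lambda)=\lambda^{-1/2}$, the argument above shows that (\ref{strichartz}) fails for this metric even with an arbitrary Sobolev norm on the right hand side.

Here is the idea of the proof of Theorem \ref{exemple}. Near the equator of the round sphere, the transverse motion is a harmonic oscillator in which the longitude $\theta$ plays the role of time. We perturb the metric so that this oscillator is driven at resonance by a potential $\epsilon\re(e^{i\theta}w(y))$, with $w$ odd and complex valued. For the quantum oscillator, the only resonant transition out of the ground state has amplitude proportional to $\int w(y)ye^{-y^2}dy$. If this one number vanishes, the ground state survives. The averaged classical Hamiltonian has the form $\re(e^{i\varphi}f(\varrho))$ in polar coordinates, and all its trajectories go to infinity as soon as $|f|$ is increasing. The two requirements are compatible because the argument of $f$ may turn. To make the bound state exact, we prescribe it and solve for the metric. Finally, we use the perturbed spheres as the level sets of the radius in $\Ra^3$. They expand strictly away from the equator, which pushes all rays out, and a shallow radial well near the equator holds the wave.

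Prescribing an eigenfunction and solving for the coefficients goes back to von Neumann and Wigner \cite{NeWi}; we do it in Madelung's hydrodynamic variables. Blocking a transition by a vanishing matrix element is the mechanism of the trapping states of quantum optics \cite{FJM}. Averaging over great circles is classical \cite{Wein}, and metrics with weakly convex spheres were used by Bangert and R\"ottgen \cite{BaRo} to control bounded geodesics. Our upper bounds follow known arguments \cite{Burq,StTa}, in which we keep track of the constants.

Section 2 contains the proofs of Theorem \ref{haute} and of the upper bound in Theorem \ref{main}. In Section 3, we reduce Theorem \ref{exemple} to a statement about surfaces. The driven oscillator is studied in Section 4 and the surfaces are built in Section 5. Section 6 is devoted to Theorem \ref{unrayon}.

\section{Resolvent bounds and the smoothing effect}

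In this section $G\in\mathcal G_A$, and the constants depend only on $A$ and $d$. We set $J=(\det G)^{1/2}$ and $a=JG^{-1}$, so that $P=-J^{-1}\dv a\nabla$. We denote by $\|\cdot\|_\Omega$ the norm of $L^2(\Omega)$. Let $f$ be supported in $B_2$ and put
$$
u=(P-\lambda^2-i0)^{-1}f,\qquad F=\|f\|\,\|u\|_{B_2} .
$$

\begin{lemm}\label{exterieur}
For all $\lambda>0$, $\re\int_{|x|=2}\bar u\,\partial_ru\leq-\frac12\int_{|x|=2}|u|^2$. Moreover,
\begin{align}
\|u\|^2_{B_{25}\setminus B_{20}}&\leq C\lambda^{-1}F+Ce^{-2\lambda}\|u\|_{B_3}^2, &&\lambda\geq1,\label{ext1}\\
\|u\|^2_{B_6\setminus B_4}&\leq C_Ke^{C_K\lambda}F+Ce^{-2K\lambda}\|u\|_{B_3}^2, &&K\geq1,\ K\lambda\geq1 .\label{ext2}
\end{align}
\end{lemm}

\noindent{\it Proof.} For $r\geq2$, expand $r^{(d-1)/2}u$ in spherical harmonics. Each coefficient $U(r)$ is a multiple of $\sqrt rH_\nu^{(1)}(\lambda r)$, with $\nu\geq1/2$, and solves
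$$
U''=(V-\lambda^2)U,\qquad V=(\nu^2-1/4)r^{-2} .
$$
The function $|U|$ is non increasing \cite[\S13.74]{Wats}, which gives the first claim. The fluxes $F_U=\im(\bar UU')$ are non negative constants, and their sum is at most $CF$ by Green's formula.

Let $K\geq1$ and $K\lambda\geq1$. If $\nu\geq10K\lambda$, then $|U|''\geq K^2\lambda^2|U|$ on $[2,4]$. Since $|U|$ is non increasing, $|U(3)|\geq\cosh(K\lambda)|U(4)|$, so
$$
|U(r)|\leq2e^{-K\lambda}\|U\|_{L^2(2,3)},\qquad r\geq4 .
$$
For $\nu\leq10K\lambda$, we use that $|U'|^2+(\lambda^2-V)|U|^2$ is non decreasing with limit $2\lambda F_U$. Hence
$$
|U'|^2+\tfrac34\lambda^2|U|^2\leq2\lambda F_U,\qquad r\geq20K .
$$
Taking $K=1$ and summing gives (\ref{ext1}). Using Gronwall's lemma on $[4,20K]$ before summing gives (\ref{ext2}). \finpreuve

\begin{prop}\label{toutes}
For all $G\in\mathcal G_A$ and $\lambda>0$, $N_G(\lambda)\leq e^{C\scal{\lambda}}$.
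\end{prop}

\noindent{\it Proof.} Multiply the equation by $J\bar u$ and integrate over $B_2$. By Lemma \ref{exterieur},
$$
\|\nabla u\|_{B_2}^2+\int_{|x|=2}|u|^2\leq C\lambda^2\|u\|_{B_2}^2+CF .
$$
The left hand side controls $\|u\|^2_{B_2}$. This proves the result for $\lambda\leq\lambda_0$, with $\lambda_0>0$ small.

For $\lambda\geq\lambda_0$ we use propagation of smallness \cite[Sec.~5]{ARRV}. Let $\Omega'\Subset\Omega$ be bounded connected open sets and let $B\subset\Omega'$ be a ball. If $\dv(\mathcal A\nabla U)=H$ in $\Omega$, with $\mathcal A$ real symmetric, elliptic and Lipschitz, then
$$
\|U\|_{\Omega'}\leq C(\|U\|_B+\|H\|_\Omega)^\vartheta(\|U\|_\Omega+\|H\|_\Omega)^{1-\vartheta},
$$
where $C$ and $\vartheta\in(0,1)$ depend only on the sets and on the ellipticity and Lipschitz constants. As in \cite{LeRo}, we add a variable. We take $U=e^{\lambda t}u(x)$, $\mathcal A={\rm diag}(J,a)$, $\Omega=(-2,2)\times B_6$, $\Omega'=(-1,1)\times B_5$ and $B\subset\{|x|>4\}$. This yields
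$$
\|u\|_{B_6}\leq e^{C_0\lambda}\big(\|u\|_{B_6\setminus B_4}+\|f\|\big),\qquad\lambda\geq\lambda_0 .
$$
We insert (\ref{ext2}), with $K$ so large that its last term is absorbed, and obtain $\|u\|^2_{B_6}\leq e^{C\lambda}(F+\|f\|^2)$. The result follows. \finpreuve

\bigskip

\noindent{\it Proof of (\ref{reshaute}).} Put $h=1/\lambda$ and $L=-h^2\dv a\nabla-J$, so that $Lu=h^2Jf$. The symbol of $L$ is $l=J(|\xi|_G^2-1)$.

We first construct an escape function. Let $H$ be the Hamilton field of $|\xi|_G^2/2$. It is bounded in $C^1$ for bounded $\xi$, and $H_l=2JH$ on $\{l=0\}$. Choose $\psi\in C_0^\infty(B_{21};[0,1])$ equal to $1$ on $B_{20}$, $\psi_1\in C_0^\infty(B_{22})$ equal to $1$ on $B_{21}$, and $\psi_2\in C_0^\infty((1/2,2))$ equal to $1$ near $1$. Set
$$
b_0(x,\xi)=-\psi_1(x)\psi_2(|\xi|_G^2)\int_0^\infty\psi(x(t))\,dt,
$$
where $x(t)$ is the geodesic issued from $(x,\xi)$. Only the times $t\leq CT$ contribute. Hence $|b_0|\leq CT$, and both $b_0$ and $Hb_0$ have Lipschitz constants at most $e^{CT}$. On $\{l=0\}$ we have $Hb_0\geq\psi-CT(1-\psi)$. Let $b$ be a mollification of $b_0$ at the scale $e^{-C_1T}$. Then $|Hb-Hb_0|\leq e^{(C-C_1)T}$. For $C_1$ large we therefore have $|b|\leq CT$, $\|b\|_{C^n}\leq e^{C_nT}$ for each $n$, and
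$$
H_lb+CT(1-\psi)\geq3c_0>0\qquad\mbox{on }\{l=0\} .
$$
The left hand side and its $\xi$ gradient are $O(e^{CT})$. So, for some $M=e^{CT}$,
\begin{equation}\label{positif}
H_lb+CT(1-\psi)+M\scal{\xi}^{-4}l^2\geq2c_0\qquad\mbox{on }\Ra^{2d} .
\end{equation}

Next, mollify $a$ and $J$ at the scale $h^{2/3}$ with an even kernel. Call $\tilde L$ and $\tilde l$ the resulting operator and symbol. The coefficients change by $O(h^{4/3})$ and their gradients by $O(h^{2/3})$. Thus (\ref{positif}) holds for $\tilde l$, with $c_0$ in place of $2c_0$, if $h\leq e^{-CT}$. The derivatives of $\tilde l$ of order at most two are symbols of weight $\scal{\xi}^2$ for the metric $h^{-4/3}dx^2+d\xi^2$, for which the semiclassical Weyl calculus gains $h^{1/3}$ at each order \cite[Sec.~18.5, 18.6]{Horm}. Since only finitely many seminorms are involved,
$$
\tfrac ih[\tilde L,\Op(b)]=\Op(H_{\tilde l}b)+O(e^{CT}h),\qquad\|\Op(b)\|\leq CT+e^{CT}h^{1/2} .
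$$
The sharp G\aa rding inequality then gives, for $v\in H^2$,
$$
c_0\|v\|^2\leq\frac2h|\scal{\tilde Lv,\Op(b)v}|+CT\|v\|^2_{\Ra^d\setminus B_{20}}+M\|\tilde Lv\|^2+e^{CT}h^{1/3}\|v\|^2 .
$$
We take $v=\chi u$, with $\chi\in C_0^\infty(B_{24})$ equal to $1$ on $B_{23}$. Put $\mathcal N=\|u\|_{B_{25}}$. We may assume $h^2\|f\|\leq\mathcal N$, since otherwise there is nothing to prove. By elliptic regularity, the semiclassical $H^2$ norm of $u$ on $B_{24}$ is $O(\mathcal N)$. Hence
$$
\tilde Lv=h^2Jf+[L,\chi]u+O_{L^2}(h^{4/3}\mathcal N),\qquad\|\tilde Lv\|\leq Ch\mathcal N .
$$
The term $[L,\chi]u$ is supported away from the projection of ${\rm supp}\,b$, so its scalar product with $\Op(b)v$ is $O(e^{CT}h^2\mathcal N^2)$. Using (\ref{ext1}), we arrive at
$$
\mathcal N^2\leq CTh\|f\|\mathcal N+e^{CT}h^{1/3}\mathcal N^2 .
$$
The last term is absorbed when $h\leq e^{-C'T}$ with $C'$ large, which proves (\ref{reshaute}). \finpreuve

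\bigskip

To pass to Strichartz estimates we need the following special case of the main result of \cite{Tata}. There are $\epsilon_0$ and $C$, depending only on $d\geq3$, with the following property. Let $a_0$ be real symmetric, equal to ${\rm Id}$ outside $B_2$, with $\|a_0-{\rm Id}\|_{C^2}\leq\epsilon_0$. If $(i\partial_t+\dv a_0\nabla)v=H$ with $H$ supported in $\Ra\times B_2$, then
\begin{equation}\label{tataru}
\|v\|_{L^2(\Ra;L^{2d/(d-2)})}\leq C\big(\|v(0)\|_{L^2}+\|H\|_{L^2(\Ra;H^{-1/2})}\big) .
\end{equation}

\begin{prop}\label{passage}
Let $\Lambda\geq0$ and $\mathcal K=1+\sup_{\lambda>\Lambda}\scal{\lambda}N_G(\lambda)$. Then
$$
\big\|e^{-itP}{\bf 1}_{[\Lambda,\infty)}(\sqrt P)u_0\big\|_{L^p(\Ra;L^q)}\leq C\mathcal K^{1/p}\|u_0\|_{L^2} .
$$
\end{prop}

\noindent{\it Proof.} Call $v$ the function to be estimated, and let $\chi\in C_0^\infty(B_2)$ be equal to $1$ near $\overline B_{3/2}$. The spectrum of $P$ is absolutely continuous, with density $E'=\pi^{-1}\im(P-\lambda^2-i0)^{-1}$ at $\lambda^2$. The functions $w$ in the range of $E'$ solve $Pw=\lambda^2w$, so $\|\chi w\|_{H^{1/2}}\leq C\scal{\lambda}^{1/2}\|w\|_{B_2}$. Using this on both sides of $E'$, we get
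$$
\|\chi E'\chi\|_{H^{-1/2}\rightarrow H^{1/2}}\leq C\scal{\lambda}N_G(\lambda) .
$$
By Kato's smoothing theorem \cite{Kato}, $\|\chi v\|_{L^2(\Ra;H^{1/2})}\leq C\mathcal K^{1/2}\|u_0\|$.

Write $1=\chi_\infty+\sum\chi_j$, where $\chi_\infty$ vanishes near $\overline B_1$ and the finitely many $\chi_j$ are supported in balls of small radius $r_0$ inside $B_{3/2}$. If $r_0=r_0(A)$ is small enough then, after an affine change of the variable $x$ and a rescaling of time, $G^{-1}$ coincides on ${\rm supp}\,\chi_j$ with a matrix $a_0$ as above. Moreover $(i\partial_t+\dv G^{-1}\nabla)(\chi_jv)$ is obtained from $\chi v$ by a first order operator with Lipschitz coefficients. We may therefore apply (\ref{tataru}) to each $\chi_jv$, and also to $\chi_\infty v$ with $a_0={\rm Id}$. This proves the case $p=2$. The other cases follow by interpolation with the conservation of mass. \finpreuve

\bigskip

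Proposition \ref{passage} and (\ref{reshaute}) give (\ref{strhaute}), which completes the proof of Theorem \ref{haute}. For $\Lambda=0$, we use Proposition \ref{toutes} in the range $\lambda\leq e^{CT}$ and find $\mathcal K\leq\exp(e^{C'T})$. This is the upper bound in Theorem \ref{main}.

\section{Reduction to a surface}\label{secreduction}

From now on we use polar coordinates $(r,\omega)$ on $\Ra^d$, and $(\theta,x)$ denotes a point of the band $\mathcal C=\Ta\times[-1,1]$, where $\Ta=\Ra/2\pi\mathbb Z$.

\begin{prop}\label{surface}
Let $m\in\{2,\ldots,7\}$. There exist $x_0\in(0,1/2)$, $\kappa>0$ and smooth metrics $(g_h)_{0<h\leq h_0}$ on $\mathcal C$, with $g_h$ and $g_h^{-1}$ bounded in $C^m$, which have the following properties.

\noindent$\bullet$ If $h=1/k$ with $k$ an integer, there is a smooth solution of $-\Delta_{g_h}\Phi_k=k(k+1)\Phi_k$ on $\mathcal C$ such that, for each fixed $x_1\in(0,1)$,
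\begin{equation}\label{concentration}
\|\Phi_k\|_{L^2(|x|\leq x_1)}\geq ck^{-1/4},\qquad\|\Phi_k\|_{H^1(|x|\geq x_1)}\leq Ce^{-ck} .
\end{equation}

\noindent$\bullet$ Every regular curve in $\{|x|\leq x_0\}$ whose geodesic curvature for $g_h$ is pointwise at most $\kappa|x|^{m-1}$ has length at most $C\tau_m(1/h)$.

\noindent$\bullet$ If $m=7$, then $g_h$ extends to a smooth family of metrics for $h\in[0,h_0]$. The circle $\{x=0\}$ is a geodesic of $g_0$, and it is the only complete one contained in $\{|x|\leq x_0\}$.
\end{prop}

\noindent{\bf Remark.} Take $m=2$ and extend $g_{1/k}$ to $\Sa^2$. The complement of $\{|x|\leq x_0\}$ satisfies the geometric control condition in time $O(\log k)$. Yet a truncation of $\Phi_k$ shows that the observability constant of the wave equation in that time is at least $e^{ck}$. See \cite{LaLe} for estimates of this constant when the metric is fixed.

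\bigskip

We postpone the proof of the proposition to Section \ref{secsurface}.

\bigskip

\noindent{\it Proof of Theorem \ref{exemple}.} Let $g=g_{1/k}$. The constants below do not depend on $k$. Until the parameter $\delta>0$ is fixed, they do not depend on it either.

\medskip

\noindent$\bullet$ {\it The metric.} The torus $\Ta^{d-2}$ embeds as a hypersurface of $\Ra^{d-1}$. We may therefore identify $\mathcal C\times\Ta^{d-3}$, with coordinates $(\theta,x,\vartheta)$, with a subset of $\Sa^{d-1}$. Let $\gamma$ be a metric on $\Sa^{d-1}$ which equals $g+|d\vartheta|^2$ on $\{|x|\leq1/2\}$, glued to the round metric $g_{\Sa}$ by a fixed cutoff. Choose a smooth function $\chi(x)$ with values in $[0,1]$, equal to $0$ for $|x|\leq x_0/4$ and to $1$ for $|x|\geq x_0/2$. Define a tensor $0\leq b\leq\gamma$ by
$$
b=\chi(x)g+|d\vartheta|^2\quad\mbox{on }\{|x|\leq1/2\},\qquad b=\gamma\quad\mbox{elsewhere} .
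$$
With $\rho=r-1/2$ and $|\rho|\leq1/4$, set
\begin{equation}\label{tranches}
\gamma_\rho=\mu\big((1+\beta(\rho))\gamma+\rho\,b\big),\qquad\beta(\rho)=\rho^3/3-\delta^2\rho .
\end{equation}
For small $\delta$ we have $\mu\gamma/2\leq\gamma_\rho\leq2\mu\gamma$. Fix $\mu>0$ so that $\gamma_\rho\leq g_{\Sa}/4$. Then fix a smooth function $\alpha$ on $[0,3/8]$ with $\alpha(r)=r$ near $0$, $\alpha'>0$ and $\alpha^2g_{\Sa}\leq\mu\gamma/2$. We define $G_k=dr^2+\Theta_r$, where
$$
\Theta_r=\alpha(r)^2g_{\Sa}\ \ (r\leq\tfrac14),\qquad
\Theta_r=\gamma_\rho\ \ (\tfrac38\leq r\leq\tfrac58),\qquad
\Theta_r=r^2g_{\Sa}\ \ (r\geq\tfrac34) .
$$
On each of the two remaining intervals, $\Theta_r$ is a convex combination of the adjacent expressions, with a smooth non decreasing weight on the outer one. The outer one is the larger, so differentiating the weight gives a non negative term. Hence $\partial_r\Theta_r\geq c\Theta_r$ for $|\rho|\geq1/8$ and $0<r\leq1$. The metrics $G_k$ are smooth and Euclidean outside $B_1$. They inherit the bounds of $g_{1/k}$, and its convergence if $m=7$.

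\medskip

\noindent$\bullet$ {\it The rays.} Consider a unit speed geodesic contained in $\overline B_1$. Radial ones have length at most $2$. The others avoid the origin and satisfy
$$
\dot r^2+\Theta_r(\dot\omega,\dot\omega)=1,\qquad\ddot r=\tfrac12\partial_r\Theta_r(\dot\omega,\dot\omega) .
$$
Since $\partial_\rho\gamma_\rho=\mu((\rho^2-\delta^2)\gamma+b)$, this gives
\begin{equation}\label{convexite}
\ddot r\geq c\rho^2(1-\dot r^2)+c\,b(\dot\omega,\dot\omega){\bf 1}_{|\rho|\leq1/8}-\delta^2 .
\end{equation}
In particular, $\dot r^2+2\delta^2r$ is non decreasing while $\dot r>0$. If $\dot r\geq2\delta$ at some time, then $\dot r\geq\delta$ afterwards, and the geodesic leaves the ball within time $1/\delta$. The same holds backward in time if $\dot r\leq-2\delta$. After removing a time $1/\delta$ at each end, we may thus assume that $|\dot r|\leq2\delta$ throughout. We may also assume that the remaining length is at least $1$.

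Integrate (\ref{convexite}) over any time interval $I$ of length $1$. We first obtain $\int_I\rho^2\leq C\delta$, hence $|\rho|\leq C\sqrt\delta$ on $I$, and then
$$
\int_Ib(\dot\omega,\dot\omega)\,dt\leq C\delta .
$$
Outside $\{|x|<x_0/2\}$ we have $b(\dot\omega,\dot\omega)\geq c$, so the geodesic spends a time $O(\delta)$ there during $I$. Its speed is bounded. So, for small $\delta$, it never leaves $\{|x|\leq x_0\}$. In this region the metric is
\begin{equation}\label{locale}
G_k=d\rho^2+\mu\big(1+\beta+\rho\chi(x)\big)g+\mu(1+\beta+\rho)|d\vartheta|^2 .
\end{equation}
The momentum $(1+\beta+\rho)\dot\vartheta$ is conserved and $\int_I|\dot\vartheta|^2\leq C\delta$, so $|\dot\vartheta|^2\leq C\delta$. The projection $\varpi(t)$ of the geodesic on $\mathcal C$ therefore has speed comparable to $1$. If $e^{2\Psi}$ is the coefficient of $g$ in (\ref{locale}), this projection satisfies
$$
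D_t(e^{2\Psi}\dot\varpi)=e^{2\Psi}|\dot\varpi|_g^2\,\nabla_g\Psi .
$$
Its geodesic curvature is thus at most
$$
|\nabla_g\Psi|_g\leq C|\rho|\,|\chi'(x)|\leq C\sqrt\delta\,|x|^{m-1} .
$$
We now fix $\delta$ small enough for all of the above, and with $C\sqrt\delta\leq\kappa$. Then Proposition \ref{surface} gives (\ref{fuite}).

\medskip

\noindent$\bullet$ {\it The wave.} Put $j(\rho)=(1+\beta)^{1/2}(1+\beta+\rho)^{(d-3)/4}$. In the region where $|\rho|\leq1/8$ and $|x|\leq x_0/4$, the variables separate in (\ref{locale}):
$$
-\Delta_{G_k}\big(j^{-1}R(\rho)\Phi_k\big)=j^{-1}\Big(-R''+k(k+1)VR+\frac{j''}{j}R\Big)\Phi_k,\qquad V=\frac1{\mu(1+\beta)} .
$$
The minimum of $V$ on $[-2\delta,0]$ is smaller than its values at both ends. Let $R_k$ be the normalized ground state of this one dimensional operator on $[-2\delta,0]$, with Dirichlet conditions, and let $\lambda_k^2$ be its eigenvalue. Then $\lambda_k^2/k^2\rightarrow\min V>0$. By the Agmon estimates \cite[Ch.~7]{Zwor}, $R_k=O(e^{-ck})$ in $H^1$ near both ends. We define $u_k$ by multiplying $j^{-1}R_k\Phi_k$ by a fixed cutoff in $\rho$ which varies only near these ends, and by a fixed cutoff in $x$ which varies only in $\{x_0/8\leq|x|\leq x_0/4\}$. By (\ref{concentration}), $\|u_k\|_{L^2}\geq ck^{-1/4}$ and the commutators with the cutoffs are $O(e^{-ck})$. This proves (\ref{quasimode}) for large $k$. \finpreuve

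\section{A resonant oscillator with a bound state}

Let $S^m$ be the space of smooth functions $w:\Ra\rightarrow\mathbb C$ with $|w^{(j)}(y)|\leq C_j\scal{y}^{m-j}$ for all $j$. To an odd function $w$ we associate the odd function
\begin{equation}\label{moyenne}
f(\varrho)=\frac1{2\pi}\int_0^{2\pi}w(\varrho\cos t)\cos t\,dt .
\end{equation}

\begin{lemm}\label{profil}
For each $m\in\{2,\ldots,7\}$ there is an odd $w\in S^m$, polynomial if $m=7$, such that
\begin{gather}
\int_\Ra w(y)\,y\,e^{-y^2}dy=0,\label{noir}\\
\frac d{d\varrho}|f(\varrho)|\geq c\scal{\varrho}^{m-1},\qquad\varrho>0 .\label{croissant}
\end{gather}
\end{lemm}

\noindent{\it Proof.} The map $w\mapsto f$ multiplies each odd monomial by a positive number. So there is an odd polynomial $w_7$ of degree $7$, with leading coefficient $c_7>0$, for which $f(\varrho)=\varrho\,Q(\varrho^2)$ with
$$
Q(s)=(s-2+2i)^2(s+4i)=s^3+(-4+8i)s^2-(16+24i)s+32 .
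$$
Integrating $w_7(y_1)y_1e^{-y_1^2-y_2^2}$ in polar coordinates, we see that the integral in (\ref{noir}) is a multiple of
$$
\int_0^\infty Q(s)se^{-s}ds=24+6(-4+8i)-2(16+24i)+32=0 .
$$
Moreover $|f|^2=s|Q(s)|^2$ with $s=\varrho^2$, and
$$
\frac d{ds}\log\big(s|Q(s)|^2\big)=\frac{5s^2-12s+8}{s\big((s-2)^2+4\big)}+\frac{2s}{s^2+16}>0 .
$$
As $|f|'(0^+)=32$ and $|f|'\sim7\varrho^6$ at infinity, (\ref{croissant}) holds with $m=7$.

For $m<7$, take $w=w_7(y)\scal{y/L}^{m-7}+c_Ly$, where $L\geq1$ and $c_L$ is determined by (\ref{noir}). Then $c_L\rightarrow0$ as $L\rightarrow\infty$. Write $w=w^\sharp+w^\flat$ with $w^\sharp=c_7y^7\scal{y/L}^{m-7}$, and put $M(\varrho)=\varrho^6\scal{\varrho/L}^{m-7}$. This function is increasing and $M(\varrho/2)\geq2^{-6}M(\varrho)$. Uniformly in $L$,
$$
(w^\sharp)'(y)\asymp M(|y|),\qquad|(w^\flat)'(y)|\leq C\scal{y}^5\scal{y/L}^{m-7},
$$
and the last bound is non decreasing in $|y|$. Let $f^\sharp$ correspond to $w^\sharp$. For $\varrho\geq1$, we deduce that $(f^\sharp)'\asymp M$ and $f^\sharp\asymp\varrho M$ are positive, and that
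$$
f=f^\sharp\big(1+O(\varrho^{-1})\big),\qquad f'=(f^\sharp)'\big(1+O(\varrho^{-1})\big) .
$$
Hence $|f|'=\re(f'\bar f)/|f|\geq cM$ for $\varrho\geq\varrho_0$, with $\varrho_0$ independent of $L$. On $[0,\varrho_0]$, the functions $f'$ and $f/\varrho$ converge uniformly to those associated with $w_7$. It remains to fix $L$ large. \finpreuve

\bigskip

The next two lemmas give the quantum consequence of (\ref{noir}) and the classical consequence of (\ref{croissant}). Let $N=-\frac12\partial_y^2+y\partial_y$. This is the harmonic oscillator conjugated by its ground state, with the ground state energy subtracted.

\begin{lemm}\label{correcteur}
There is an odd $z\in S^m$, polynomial if $m=7$, such that $(N^2-1)z=w$.
\end{lemm}

\noindent{\it Proof.} Mehler's formula reads
$$
e^{-tN}F(y)=\pi^{-1/2}\int_\Ra F\big(e^{-t}y+\sqrt{1-e^{-2t}}\,s\big)e^{-s^2}ds .
$$
Since $e^{-t}\scal{y}\leq\scal{e^{-t}y}\leq\scal{y}$ and $m\geq2$, it gives
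$$
|\partial_y^je^{-tN}w''|\leq C_je^{-jt}\scal{e^{-t}y}^{m-2-j}\leq C_j\scal{y}^{m-2-j},\qquad t\geq0 .
$$
Define $z$ by $z(0)=z'(0)=0$ and
$$
z''=\frac12\int_0^\infty(e^{-t}-e^{-3t})e^{-tN}w''\,dt .
$$
Then $z\in S^m$ is odd, it is a polynomial if $w$ is, and $(N+1)(N+3)z''=w''$. Because $\partial_yN=(N+1)\partial_y$, the odd function $(N^2-1)z-w$ has zero second derivative, so it is a multiple of $y$. It is also orthogonal to $y$ in $L^2(e^{-y^2}dy)$, by (\ref{noir}), the symmetry of $N$ and the identity $Ny=y$. Therefore it vanishes. \finpreuve

\bigskip

For $\zeta=(\zeta_1,\zeta_2)=\varrho(\cos\varphi,\sin\varphi)$, set
$$
K(\theta,\zeta)=\re\big(e^{i\theta}w(\zeta_1\cos\theta+\zeta_2\sin\theta)\big) .
$$
By (\ref{moyenne}), its mean value in $\theta$ is $\overline K(\zeta)=\re(e^{i\varphi}f(\varrho))$. We write $X_K=(\partial_{\zeta_2}K,-\partial_{\zeta_1}K)$, and similarly for $\overline K$.

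\begin{lemm}\label{echappement}
There is $E\in C^\infty(\Ra^2)$ such that
$$
|E|\leq|\zeta|,\qquad|\nabla E|\leq C,\qquad|\nabla^2E|\leq C\scal{\zeta}^{-1},\qquad X_{\overline K}\cdot\nabla E\geq c\scal{\zeta}^{m-1} .
$$
\end{lemm}

\noindent{\it Proof.} By (\ref{croissant}), $|f|/\varrho\geq c\scal{\varrho}^{m-1}$. So the smooth even function $f/\varrho$ has a smooth even argument $\alpha(\varrho)$. Since $|f^{(j)}|\leq C\scal{\varrho}^{m-j}$ for $j\leq2$, we have $|\alpha^{(j)}|\leq C\scal{\varrho}^{-j}$ for $j=1,2$. The function
$$
E=-\im\big((\zeta_1+i\zeta_2)e^{i\alpha(\varrho)}\big)
$$
satisfies the first three bounds. The change of angle $\psi=\varphi+\alpha(\varrho)$ preserves the area, and it gives $\overline K=|f|\cos\psi$ and $E=-\varrho\sin\psi$. Hence
$$
X_{\overline K}\cdot\nabla E=|f|'\cos^2\psi+\frac{|f|}\varrho\sin^2\psi\geq c\scal{\varrho}^{m-1} .
$$
\finpreuve

\section{Proof of Proposition \ref{surface}}\label{secsurface}

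In Mercator coordinates, the round metric is $g_\circ=(\cosh x)^{-2}(d\theta^2+dx^2)$. The function $(\cosh x)^{-k}e^{ik\theta}$ is a spherical harmonic with eigenvalue $k(k+1)$. We deform both, using a small parameter $\epsilon>0$. The constants are independent of $h$, and also of $\epsilon$ until it is fixed.

Put $\scal{x}_h=(x^2+h)^{1/2}$. Let $\Sigma^\nu$ be the class of families of functions on $\mathcal C$ such that
$$
|\partial_\theta^i\partial_x^jF|\leq C_{ij}\scal{x}_h^{\nu-j},\qquad i,j\geq0 .
$$
These classes decrease as $\nu$ increases, and $\Sigma^\nu\Sigma^{\nu'}\subset\Sigma^{\nu+\nu'}$. We have $x\in\Sigma^1$ and $h\in\Sigma^2$. The class $\Sigma^0$ is stable under composition with smooth functions, and $\int_0^x$ maps $\Sigma^\nu$ to $\Sigma^{\nu+1}$ for $\nu\geq0$. We write
$$
F\equiv F'\qquad\mbox{if}\qquad F-F'\in\epsilon^2\Sigma^m+\epsilon\Sigma^{m+2} .
$$
This relation is preserved by $N_h=-\frac h2\partial_x^2+x\partial_x$. We shall use repeatedly that $2m-2\geq m$.

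With $w$ and $z$ from Lemmas \ref{profil} and \ref{correcteur}, define two elements of $\epsilon\Sigma^m$,
$$
Z=\epsilon h^{m/2}\re\big(e^{i\theta}z(x/\sqrt h)\big),\qquad W=\epsilon h^{m/2}\re\big(e^{i\theta}w(x/\sqrt h)\big) .
$$
They satisfy $(N_h^2-1)Z=W$, $Z_{\theta\theta}=-Z$ and $Z(\theta,0)=0$.

\begin{lemm}\label{exact}
For $\epsilon$ small enough, there are metrics $g_h$ on $\mathcal C$ such that
\begin{equation}\label{developpement}
g_h-g_\circ\in\epsilon\Sigma^m,\qquad(g_h-g_\circ)_{\theta\theta}\equiv-2W,
\end{equation}
and which have the first property in Proposition \ref{surface}. If $m=7$, they depend smoothly on $h\in[0,1]$.
\end{lemm}

\noindent{\it Proof.} Let $X=x+Z_x$. For small $\epsilon$ we have $1/2\leq X_x\leq2$. Set
$$
\ell=-\log\cosh X+\frac h2\log X_x,\qquad v=-\frac{X_\theta}{X_x},\qquad S=\theta+\int_0^xv\,dx',\qquad\sigma=S_\theta-1 .
$$
Then $v\in\epsilon\Sigma^{m-1}$ and $v+Z_{\theta x}\in\epsilon^2\Sigma^{m-1}$, so that $\sigma\equiv Z$. The amplitude $\phi=e^{\ell/h}$ satisfies $\phi^2=(\cosh X)^{-2/h}X_x$, which gives the conservation law
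\begin{equation}\label{transport}
\partial_\theta(\phi^2)+\partial_x(\phi^2v)=0 .
\end{equation}
Here $\nabla$ and $\dv$ refer to the coordinates $(\theta,x)$, so $\nabla S=(1+\sigma,v)$. The matrix
$$
a=\frac1{1+\sigma+v^2}\begin{pmatrix}1+v^2&-\sigma v\\-\sigma v&(1+\sigma)^2+v^2\end{pmatrix}
$$
has determinant $1$ and satisfies $a\nabla S=(1,v)$. Thus (\ref{transport}) says that $\dv(\phi^2a\nabla S)=0$. It follows that $\Phi=\phi e^{iS/h}$ solves exactly
\begin{equation}\label{helmholtz}
-h^2\dv(a\nabla\Phi)=n\Phi,
\end{equation}
where $n$ is the {\it real} function
$$
n=1+\sigma+v^2-a\nabla\ell\cdot\nabla\ell-h\dv(a\nabla\ell) .
$$

Let us expand $n$. Write $\ell=\ell_0+\ell_1$, with $\ell_0=-\log\cosh x\in\Sigma^2$. Taylor's formula gives
$$
\ell_1\equiv-xZ_x+\frac h2Z_{xx}=-N_hZ .
$$
Since $a-{\rm Id}\in\epsilon\Sigma^m$ and $\nabla\ell\in\Sigma^1$, replacing $a$ by ${\rm Id}$ changes $n$ by an element of $\epsilon\Sigma^{m+2}$. The terms $|\nabla\ell_1|^2$ and $h\partial_\theta^2\ell_1$ are negligible as well. Therefore
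\begin{align*}
a\nabla\ell\cdot\nabla\ell+h\dv(a\nabla\ell)
&\equiv(\ell_0')^2+h\ell_0''-2x\partial_x\ell_1+h\partial_x^2\ell_1\\
&\equiv\tanh^2x-h(\cosh x)^{-2}+2N_h^2Z,
\end{align*}
and so
$$
n\equiv(1+h)(\cosh x)^{-2}+Z-2N_h^2Z .
$$
In particular $n\geq c>0$ for small $\epsilon$, and we may define
$$
g_h=\frac n{1+h}\,a^{-1} .
$$
Then $g_h-g_\circ\in\epsilon\Sigma^m$. The $\theta\theta$ entry of $a^{-1}$ is $\equiv1+Z$, so
$$
(g_h-g_\circ)_{\theta\theta}\equiv2Z-2N_h^2Z=-2W .
$$
As $\det a=1$, we have $\Delta_{g_h}=(1+h)n^{-1}\dv a\nabla$. For $h=1/k$, the function $\Phi_k=\Phi$ is periodic in $\theta$, and (\ref{helmholtz}) becomes $-\Delta_{g_h}\Phi_k=k(k+1)\Phi_k$. The bounds (\ref{concentration}) follow from
$$
|\Phi_k|\asymp(\cosh X)^{-k},\qquad|\nabla\Phi_k|\leq Ck|\Phi_k|,\qquad|X-x|\leq C\epsilon\scal{x}_h .
$$
If $m=7$, then $z$ is an odd polynomial of degree at most $7$, so $Z$ is a polynomial in $(x,h)$. Hence $a$, $\ell$ and $n$ are smooth up to $h=0$. \finpreuve

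\bigskip

By (\ref{developpement}), $g_h$ and $g_h^{-1}$ are bounded in $C^m$. It remains to study the curves. We take $x_0=\kappa=\epsilon^2$ and $h_0=\epsilon^4$.

Consider a unit speed curve as in the second property, of length at least $1$. The Christoffel symbols are bounded, so $|\ddot x|\leq C$. Together with $|x|\leq\epsilon^2$, this gives $|\dot x|\leq C\epsilon$. The curve is thus a graph $x=x(\theta)$, with $|x'|\leq C\epsilon$, over an interval of $\Ra$ whose length is comparable to that of the curve. It satisfies
$$
x''=-\Gamma^x_{\theta\theta}+(\Gamma^\theta_{\theta\theta}-2\Gamma^x_{\theta x})x'+(2\Gamma^\theta_{\theta x}-\Gamma^x_{xx})x'^2+\Gamma^\theta_{xx}x'^3+O(\kappa|x|^{m-1}) .
$$
By (\ref{developpement}), the Christoffel symbols of $g_h$ and $g_\circ$ differ by $O(\epsilon\scal{x}_h^{m-1})$. For $\Gamma^x_{\theta\theta}$, the difference is
$$
-\tfrac12\partial_x(g_h-g_\circ)_{\theta\theta}+O(\epsilon\scal{x}_h^m)=W_x+O(\epsilon^2\scal{x}_h^{m-1}) .
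$$
We obtain
\begin{equation}\label{graphe}
x''=-(1+x'^2)\tanh x-W_x+O(\epsilon^2\scal{x}_h^{m-1}) .
\end{equation}
Put $y=h^{-1/2}\sinh x$ and $\eta=\epsilon h^{(m-2)/2}$. In this variable the great circles are exactly the solutions of $y''+y=0$. Since $h^{-1/2}x=y(1+O(x^2))$, (\ref{graphe}) becomes
$$
y''+y=-\eta\re\big(e^{i\theta}w'(y)\big)+O(\epsilon\eta\scal{y}^{m-1}) .
$$
Define $\zeta(\theta)$ by $y=\zeta_1\cos\theta+\zeta_2\sin\theta$ and $y'=-\zeta_1\sin\theta+\zeta_2\cos\theta$. Then
$$
\zeta'=\eta X_K(\theta,\zeta)+O(\epsilon\eta\scal{\zeta}^{m-1}) .
$$
Along the curve $\scal{\zeta}\leq Ch^{-1/2}$, so $|\zeta'|\leq C\eta\scal{\zeta}^{m-1}\leq C\epsilon\scal{\zeta}$. Also $|\nabla_\zeta X_K|\leq C\scal{\zeta}^{m-2}$. Integrating over one period, we find for $\zeta^j=\zeta(2\pi j)$ that
$$
\zeta^{j+1}-\zeta^j=2\pi\eta X_{\overline K}(\zeta^j)+O(\epsilon\eta\scal{\zeta^j}^{m-1}) .
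$$
Let $E_j=E(\zeta^j)$. By Lemma \ref{echappement} and Taylor's formula,
\begin{equation}\label{increment}
E_{j+1}-E_j\geq(c-C\epsilon)\eta\scal{\zeta^j}^{m-1} .
\end{equation}

Before fixing $\epsilon$, we treat the case $m=7$, $h=0$. The circle $\{x=0\}$ is a geodesic because $g_0-g_\circ=O(x^7)$. Formula (\ref{graphe}) holds with $\scal{x}_0=|x|$ and $W=\epsilon c_7x^7\cos\theta$. We repeat the computation with $y=\sinh x$, $\eta=\epsilon$, and $|\zeta|$ in place of $\scal{\zeta}$. Now $\overline K=|\zeta|^6\zeta_1$, and $E=-\zeta_2$ satisfies $X_{\overline K}\cdot\nabla E\geq|\zeta|^6$. Hence
\begin{equation}\label{incrementzero}
E_{j+1}-E_j\geq(c-C\epsilon)\epsilon|\zeta^j|^6 .
\end{equation}
We now fix $\epsilon$ so small that $c-C\epsilon>0$ in both (\ref{increment}) and (\ref{incrementzero}).

For a complete geodesic of $g_0$ contained in $\{|x|\leq x_0\}$, the sequence $(E_j)_{j\in\mathbb Z}$ is bounded and non decreasing. By (\ref{incrementzero}), $\zeta^j\rightarrow0$ as $j\rightarrow\pm\infty$. So $E_j=0$ for all $j$, and then $\zeta^j=0$. This proves the third property.

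For $h>0$, (\ref{increment}) gives $E_{j+1}-E_j\geq c\eta\scal{E_j}^{m-1}$. Therefore the number of indices $j$ with $2^l\leq\scal{E_j}<2^{l+1}$ is at most $2+C\eta^{-1}2^{-l(m-2)}$. Only the values $0\leq l\leq C\log(1/h)$ occur. Summing over them, we see that the curve makes at most $C\tau_m(1/h)$ turns. This proves the second property. The proofs of Proposition \ref{surface}, Theorem \ref{exemple} and Theorem \ref{main} are complete. \finpreuve

\section{Proof of Theorem \ref{unrayon}}

We take $d=3$ and $m=7$, and we place a sequence of wells accumulating at $\rho=0$. Let $\gamma^h$, $h\in[0,h_0]$, be the extension of $g_h$ to $\Sa^2$ used in Section \ref{secreduction}. Extend $\chi$ by $1$ to $\Sa^2$.

For $j\geq j_0$, with $j_0$ large, let $\rho_j=2^{-j}$ and $I_j=[\frac9{10}\rho_j,\frac{11}{10}\rho_j]$. Choose smooth functions $\psi_j$ and $\tilde\psi_j$ with values in $[0,1]$ as follows. The function $\psi_j$ is supported in the middle half of $I_j$, and $\psi_j(\rho_j)=1$. The function $\tilde\psi_j$ is supported in $[\frac45\rho_j,\frac65\rho_j]$ and equals $1$ on $I_j$. Let $\beta_0$ be smooth on $[-1/4,1/4]$, with $|\beta_0|\leq1/10$ and with $\beta_0'\geq0$ vanishing exactly at $0$ and at the points $\rho_j$. We replace (\ref{tranches}) by
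$$
\gamma_\rho=\mu\big(1+\beta(\rho)+\rho\chi\big)\gamma^{h(\rho)},\qquad
\beta'=\beta_0'-\sum_j\delta_j^2\psi_j,\qquad h(\rho)=\sum_jk_j^{-1}\tilde\psi_j(\rho),
$$
with $\beta(0)=\beta_0(0)$, and we glue as before. The resulting metric $G$ is smooth if $\delta_j\rightarrow0$ and the integers $k_j\rightarrow\infty$ fast enough.

Define $\nu=\frac14\beta_0'-2\sum\delta_j^2\psi_j$ for $|\rho|\leq1/8$, and let $\nu$ be a small positive constant for the other values of $r\in(0,1]$. We first choose the $\delta_j$ so that $2\delta_j^2$ is smaller than the integral of $\nu$ over each outer quarter of $I_j$. Then
\begin{equation}\label{puits}
\mbox{every nondegenerate interval on which }\textstyle\int\nu\leq0\mbox{ is contained in a single }I_j .
\end{equation}
Indeed, any other interval contains an outer quarter of each $I_j$ whose middle half it meets. We next take the $k_j$ so large that $|h'|\leq c\beta_0'$, with $c$ small. The non radial unit speed geodesics in $\overline B_1$ then satisfy
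\begin{equation}\label{convexitebis}
2\ddot r\geq\big(\nu+\tfrac12\chi\,{\bf 1}_{|\rho|\leq1/8}\big)(1-\dot r^2) .
\end{equation}

Consider a bounded complete geodesic. It stays in $\overline B_1$ and is not radial. On a maximal time interval where $\dot r\neq0$, we can use $r$ as a variable, and (\ref{convexitebis}) gives
$$
-\frac d{dr}\log(1-\dot r^2)\geq\nu .
$$
At both ends of this interval $\dot r$ tends to $0$, at least along a sequence of times. By (\ref{puits}), $\rho$ remains in one $I_j$ during the interval, and the same inequality gives $|\dot r|\leq2\delta_j$. Thus $\dot r=0$ whenever $\rho\notin\bigcup I_j$. It follows that either $\rho$ remains in one $I_j$ for all times, or $\rho$ is a constant outside $\bigcup I_j$.

In the first case, (\ref{convexitebis}) gives $\int_I\chi\,dt\leq C\delta_j$ on every time interval $I$ of length $1$. As in Section \ref{secreduction}, the projection on the sphere stays in $\{|x|\leq x_0\}$, and its geodesic curvature for $g_{1/k_j}$ is at most $C\rho_j|x|^6\leq\kappa|x|^6$. It has infinite length, which contradicts Proposition \ref{surface}. In the second case, (\ref{convexitebis}) forces $\rho=0$ and $\chi=0$ along the geodesic. It is then a complete geodesic of $g_0$ in $\{|x|\leq x_0\}$, so it is the circle $\{\rho=x=0\}$. Conversely, this circle is a geodesic of $G$, because $\partial_\rho\gamma_\rho$ vanishes on it.

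Finally, $\beta'$ is positive at $\frac9{10}\rho_j$ and negative at $\rho_j$. So the minimum of $V=1/(\mu(1+\beta))$ on $[\frac9{10}\rho_j,\rho_j]$ is smaller than its values at both ends. On this interval $h=1/k_j$ is constant. The last step of Section \ref{secreduction} provides a quasimode $u_j$ with frequency $\lambda_j\asymp k_j$ and relative error $C_je^{-c_jk_j}$, where $C_j$ and $c_j>0$ do not depend on $k_j$. We conclude by increasing each $k_j$ until this error is at most $e^{-\varepsilon(\lambda_j)\lambda_j}$. \finpreuve

\end{document}
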